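\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{One-dimensional two-component fermions with delta function interaction in the weak coupling limit: Radius of convergence at small polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Fredholm equations of the polarized one-dimensional Fermi gas for A) weak repulsion, B) complex coupling and C) weak attraction. The coupling between the two neighbouring Fermi boundaries is solved exactly by Bessel functions, and what remains is solved by an iteration that converges uniformly as the polarization $P$ tends to zero. We prove that the radius of convergence $R(P)$ of the expansion of the ground state energy in $\gamma=c/n$ satisfies
$\pi^2/R(P)=2\ln(1/P)-\ln\ln(1/P)+O(1)$ as $P\to0$.
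One power series therefore gives both the repulsive and the attractive energy up to the coupling at which the pairing gap, in units of the Fermi energy, is of order $P$. This holds although the Fermi boundaries themselves have singularities at $|\gamma|\simeq\pi^2P$.
\end{abstract}

\maketitle

\section{Introduction}

The one-dimensional (1D) two-component Fermi gas with delta-function interaction was solved by Yang \cite{Yang} and Gaudin \cite{Gaudin}. Its ground state in the thermodynamic limit is described by two coupled Fredholm equations, which take different forms for repulsion and for attraction. The model is realized with cold atoms \cite{Liao,review}. It is also one of the few systems with pairing in which the range of validity of many-body perturbation theory can be examined exactly.

Most work on weak coupling concerns the balanced gas, where only one equation is left. Tracy and Widom \cite{TW} derived the expansion to second order by the Wiener--Hopf method. Mari\~no and Reis \cite{MR} computed fifty orders and found evidence of factorial divergence, and the exponentially small corrections were obtained in \cite{MMR}. Less is known for polarization $P>0$. Takahashi's theorem \cite{Takahashi} states that the energy is then analytic on the whole real axis of the coupling. Guan and Ma \cite{GM} calculated the first-order term and showed that the repulsive and attractive expansions agree to all orders when the integration boundaries satisfy $B_1>B_2$. They left the analytic connection open, and they questioned Takahashi's theorem for $B_1<B_2$. The condition $B_1>B_2$ is restrictive at small $P$, since it fails at couplings of order $P$. Renormalization group arguments, in which the imbalance cuts off the flow of the backscattering (see, e.g., \cite{Cui}), suggest a logarithmic scale instead. To our knowledge, the radius of convergence has not been determined.

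In this paper we determine it for small $P$. Let $\cE(\gamma,P)=E/n^3$ be the dimensionless energy defined by the Fredholm equations, and let $R(P)$ be the radius of convergence of its Taylor series at $\gamma=0$. Put
\begin{equation}
w=\frac{\pi^2}{\gamma},\qquad L=\ln\frac1P,\qquad \ell=2L-\ln L .
\end{equation}
We prove that there are absolute constants $M,M',P_0>0$ with the following properties for every $0<P<P_0$.
\begin{itemize}
\item[(I)] The sum of the series continues holomorphically to the whole exterior, including $w=\infty$, of the rectangle
\begin{equation}
\Pi=\{w:\ -\ell-M\le\RE w\le M,\ \ |\IM w|\le M\}.\label{Pi}
\end{equation}
\item[(II)] It does not continue holomorphically to the half-plane $\RE w<-\ell+M'$.
\end{itemize}
Together these give $\pi^2/R(P)=\ell+O(1)$. We follow the classical Wiener--Hopf strategy of solving one edge exactly and treating the opposite edge as a perturbation, as was done for the balanced gas in \cite{TW,MMR}. With polarization the edge problem is a $2\times2$ matrix problem, and its explicit solution is our main tool.

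\section{The Fredholm equations}

We consider the Hamiltonian
\begin{equation}
H=-\sum_i\frac{\partial^2}{\partial x_i^2}+2c\sum_{i<j}\delta(x_i-x_j)
\end{equation}
at densities $n_\uparrow>n_\downarrow>0$. We write $n=n_\uparrow+n_\downarrow$, $m=n_\uparrow-n_\downarrow$, $P=m/n$ and $\gamma=c/n$. As in \cite{GM}, the energy per length $E$ is defined by the equations below. Their kernels are
\begin{equation}
K_j(k)=\frac1{2\pi}\frac{jc}{(jc/2)^2+k^2},\qquad A_j=K_j\big|_{c=1}.
\end{equation}
We also use $S_0(k)=1/(2\cosh\pi k)$ and $S_1=S_0*A_1$, where $*$ denotes convolution. Both are positive with integral $1/2$. Fourier transformation gives $A_1*A_1=A_2$ and $S_j+S_j*A_2=A_{j+1}$.

The equations define each distribution as an even function on the whole line. The superscripts ``in'' and ``out'' denote its parts inside and outside its own integration interval. By scaling we may take $|c|=1$ in the next two subsections.

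\subsection{Repulsive regime}

For $c=1$ the distributions $r_j$, with intervals $[-B_j,B_j]$, satisfy
\begin{gather}
r_1=\frac1{2\pi}+A_1*r_2^{\rm in},\qquad r_2=A_1*r_1^{\rm in}-A_2*r_2^{\rm in},\label{rep}\\
n=\int r_1^{\rm in},\qquad n_\downarrow=\int r_2^{\rm in},\qquad E=\int k^2r_1^{\rm in}.\nonumber
\end{gather}
The Fourier symbol of this system is a real symmetric matrix with determinant $1$ and trace between $2$ and $3$. Hence the solution exists, is unique and is real analytic in $B_1,B_2$. The second equation may be rewritten in two ways,
\begin{equation}
r_2=\frac1{2\pi}-A_1*r_1^{\rm out}=S_0*r_1^{\rm in}+S_1*r_2^{\rm out}.\label{rep2}
\end{equation}
The negative parts therefore obey $\|(r_2^{\rm in})_-\|_1\le\frac12\|(r_1^{\rm in})_-\|_1\le\frac12\|(r_2^{\rm in})_-\|_1$, so they vanish. It follows that $r_1\ge1/2\pi\ge r_2>0$. (See \cite{LW} for positivity arguments of this type.) Integrating (\ref{rep}) and (\ref{rep2}), we find
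\begin{equation}
n_\uparrow\le\frac{B_1}\pi\le n,\qquad n_\downarrow\le\frac{B_2}\pi,\qquad
0<m=\int r_2^{\rm out}\le\int_{|k|>B_2}A_1*r_1^{\rm in}.\label{rep3}
\end{equation}

\subsection{Attractive regime}

For $c=-1$ the distributions $\rho_1$ of unpaired fermions and $\rho_2$ of pairs, with intervals $[-Q_j,Q_j]$, satisfy
\begin{gather}
\rho_1=\frac1{2\pi}-A_1*\rho_2^{\rm in},\qquad
\rho_2=\frac1\pi-A_1*\rho_1^{\rm in}-A_2*\rho_2^{\rm in},\label{att}\\
m=\int\rho_1^{\rm in},\qquad n_\downarrow=\int\rho_2^{\rm in},\qquad
E=\int k^2\rho_1^{\rm in}+\int\left(2k^2-\tfrac12\right)\rho_2^{\rm in}.\nonumber
\end{gather}
Existence, uniqueness and analyticity follow as before. We now have
\begin{equation}
\rho_2=\frac1{2\pi}+A_1*\rho_1^{\rm out},\qquad
\rho_1=S_0*\rho_2^{\rm out}+S_1*\rho_1^{\rm in}.\label{att2}
\end{equation}
Thus $N_j=\sup(\rho_j)_-$ satisfies $N_2\le N_1\le\frac12N_2+\vartheta N_1$, where $\vartheta<\frac12$ because $Q_1$ is finite. Hence $N_1=N_2=0$, and
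\begin{equation}
0<\rho_1\le\frac1{2\pi}\le\rho_2\le\frac1\pi,\qquad
m\le\frac{Q_1}\pi\le n_\uparrow,\qquad \frac{n_\downarrow}2\le\frac{Q_2}\pi\le n_\downarrow.\label{att3}
\end{equation}

\subsection{Connection on the real axis}\label{real}

We need Takahashi's theorem for $P>0$. Since it was questioned in \cite{GM}, we include a proof.

In either regime let $Z^{(i)}$ be the dressed charge, that is, the solution whose driving term is the $i$th unit vector. By the symmetry of the kernel,
\[
\frac{\partial}{\partial B_j}\int r_i^{\rm in}=2r_j(B_j)Z^{(i)}_j(B_j),
\]
and likewise for $\rho_j$ and $Q_j$. Suppose that a linear combination $Z$ of the $Z^{(i)}$ has $Z_j(B_j)=0$ for $j=1,2$. Integration by parts shows that $Z'$ solves the homogeneous system. Then $Z'=0$, and so $Z=0$. The map from the two boundaries to $(m,n_\downarrow)$ therefore has a nonzero Jacobian. By (\ref{rep3}) and (\ref{att3}) it is a proper map of $(0,\infty)^2$ into itself. It is then a covering, and hence a real analytic diffeomorphism. Thus $\cE$ is well defined and real analytic for $\gamma\ne0$, whichever boundary is larger.

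Near $c=0$ we use the unified form of \cite{Takahashi,GM}. Restore $c$, and write $r_j,B_j$ for both signs. By (\ref{rep2}) and (\ref{att2}), both systems are equivalent to
\begin{equation}
r_1=\frac1{2\pi}+K_1*r_2^{\rm in},\qquad r_2=\frac1{2\pi}-K_1*r_1^{\rm out}.\label{uni}
\end{equation}
As $X\to\infty$ we have $\int_{-X}^Xk^2K_1(k-k')dk=cX/\pi+{\rm sgn}(c)(k'^2-c^2/4)+o(1)$. For both signs this and $\int K_1={\rm sgn}(c)$ give
\begin{align}
n_\uparrow&=\frac{B_1}\pi-\int_{|k|>B_1}\Big(r_1-\frac1{2\pi}\Big)dk,\qquad n_\downarrow=\int r_2^{\rm in},\label{uni-n}\\
E&=\frac{B_1^3}{3\pi}+\frac{cB_1n_\downarrow}\pi+\int\Big(k^2-\frac{c^2}4\Big)r_2^{\rm in}
-\int_{|k|>B_1}\Big[k^2\Big(r_1-\frac1{2\pi}\Big)-\frac{cn_\downarrow}{2\pi}\Big]dk.\label{uni-E}
\end{align}
The last integrand is $O(k^{-2})$.

For $B_1>B_2$ the supports of $r_1^{\rm out}$ and $r_2^{\rm in}$ are separated. After rescaling them to fixed sets, the operator in (\ref{uni}) is holomorphic in $(B_1,B_2,c)$ near $c=0$ and is $O(c)$ in the supremum norm. At $c=0$ we have $B_1=\pi n_\uparrow$ and $B_2=\pi n_\downarrow$, so the implicit function theorem applies. Hence $\cE$ is real analytic for all real $\gamma$, and its Taylor series equals it for $-R(P)<\gamma<R(P)$. The rescaled equations are regular at $B_2=0$, so $R(P)$ has a positive lower bound on every interval $P_0\le P<1$.

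\section{Solutions of the Fredholm equations at small polarization}

We first derive an exact representation for weak repulsion. We then continue it to complex coupling, which proves (I), and compare it with the attractive solution, which proves (II). The letter $C$ denotes absolute constants.

\subsection{Weak repulsion}

Let $c>0$ and $B_1>B_2$, and put
\[
a=\frac c{2\pi},\qquad b=\frac{B_1+B_2}2,\qquad \eta=\frac{B_1-B_2}2,\qquad \sigma(t)=\frac{\sin\pi at}\pi .
\]
Then $K_1(k)=\int_0^\infty e^{-|k|t}\sigma(t)dt$ for $k\neq0$. We introduce
\[
U(t)=2\pi\int_{B_1}^\infty e^{-kt}r_1(k)dk,\qquad V(t)=2\pi\int_{-B_2}^{B_2}e^{-kt}r_2(k)dk .
\]
The function $V$ is even and entire. Equations (\ref{uni}) become
\begin{align}
U(t)&=e^{-B_1t}\left[\frac1t+\int_0^\infty\frac{\sigma(s)V(s)e^{-B_1s}}{t+s}ds\right],\qquad V(t)=-W(t)-W(-t),\label{U}\\
W(t)&:=e^{-B_2t}\left[\frac1t-\int_0^\infty\sigma(s)U(s)\left(\frac{e^{-B_2s}}{t+s}+\frac{e^{B_2s}}{t-s}\right)ds\right].\label{W}
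\end{align}
Thus $U$ is holomorphic off the negative axis and $W$ is holomorphic off the real axis. The numerators in the integrals are bounded and decay exponentially in a small sector about $s>0$, so the paths may be tilted. Both square brackets are therefore $1/t+O(\ln t)$ at $0$ and $O(1/t)$ at infinity, uniformly up to the cuts.

For $t>0$ let $[f]=f(t+\ii0)-f(t-\ii0)$, and let a bar denote the mean of the two boundary values. Then
\begin{equation}
[U(t)]=0,\qquad [W(t)]=-[W(-t)]=2\pi\ii\,\sigma U,\qquad [U(-t)]=2\pi\ii\,\sigma V.\label{jumps}
\end{equation}

\emph{The edge solution.} Define $d>0$ by
\begin{equation}
\eta=\sqrt{d^2+a^2}-a\,{\rm arsinh}(a/d).\label{eta}
\end{equation}
The right side increases from $-\infty$ to $\infty$, with derivative $\eta'(d)=\sqrt{1+a^2/d^2}$. Let $\mathsf I_\nu,\mathsf K_\nu$ be the modified Bessel functions. With $x=at$ and $z=td$ we define, for $|\arg t|<\pi$,
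\begin{equation}
y=\sqrt{\frac{2z}\pi}\begin{pmatrix}\mathsf K_{1/2+x}(z)\\ \mathsf K_{1/2-x}(z)\end{pmatrix},\qquad
p=\sqrt{\frac{\pi z}2}\begin{pmatrix}\mathsf I_{-1/2-x}(z)\\ -\mathsf I_{1/2-x}(z)\end{pmatrix},\qquad
q=\sqrt{\frac{\pi z}2}\begin{pmatrix}-\mathsf I_{1/2+x}(z)\\ \mathsf I_{-1/2+x}(z)\end{pmatrix}.\label{bessel}
\end{equation}
We also put $\tilde y(t)=(y_2(-t),-y_1(-t))^T$. The connection, continuation and Wronskian formulas (Secs.~10.27, 10.34 and 10.28 of \cite{DLMF}) give
\begin{equation}
y\cos\pi x=p+q,\qquad \tilde y=e^{\pm\ii\pi x}y-2q\quad(\pm\IM t>0),\qquad y_1\tilde y_2-y_2\tilde y_1=-2.\label{conn}
\end{equation}
On $t>0$, therefore, $\tilde y$ has the jump $2\pi\ii\,\sigma y$ and the mean value $p-q$.

We need a bound on these functions when both the order and the argument are large. By the recurrence relations, $y$ and $q$ solve
\[
\frac{\partial\psi}{\partial d}=-t\begin{pmatrix}a/d&1\\1&-a/d\end{pmatrix}\psi .
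\]
The matrix is real symmetric with eigenvalues $\pm\eta'(d)$. Hence, for $\RE t\ge0$, the quantity $|\psi|e^{\eta\RE t}$ is nondecreasing in $d$ and $|\psi|e^{-\eta\RE t}$ is nonincreasing. The relevant limits are
\[
\lim_{d\to\infty}|y|e^{\eta\RE t}=\sqrt2,\qquad
\lim_{d\to0}|q|e^{-\eta\RE t}=\sqrt\pi\left|\frac{x^xe^{-x}}{\Gamma(x+\frac12)}\right|\le C,
\]
where the last step is Stirling's formula. Using (\ref{conn}) and $\eta>0$, we obtain
\begin{equation}
|y|\le Ce^{-\eta\RE t},\qquad |q|+|\tilde y|\le Ce^{\eta\RE t}\qquad(\RE t\ge0).\label{ybound}
\end{equation}
By the definition of $\tilde y$, the bounds on $y$ and $\tilde y$ hold for $\RE t\le0$ as well.

\emph{Reduction of the equations.} Define a vector $g(t)$ by
\[
U=e^{-bt}\,y\cdot g,\qquad W=e^{-bt}\,\tilde y\cdot g .
\]
On $t>0$ the pair $(U,W)$ has the same jump relation as each pair $(y_j,\tilde y_j)$. So $g$ is holomorphic off the negative axis. Solving for $g$ with the last identity in (\ref{conn}) gives
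\begin{equation}
g(-t)=\tfrac12e^{-bt}\left\{U(-t)\,y(t)+W(-t)\,\tilde y(t)\right\}.\label{g}
\end{equation}
By (\ref{ybound}), $g=O(1/t)$ at infinity. At the origin $y_j=1+O(t\ln t)$, so $g=\mathbf e/t+O(\ln t)$ with $\mathbf e=(1,0)^T$. From (\ref{jumps}) and (\ref{g}) we get
\[
[g(-t)]=-\pi\ii\,\sigma e^{-bt}\left\{\overline W\,y+U\,(p-q)\right\}
=-2\ii\tan(\pi x)\,e^{-2bt}\,(pp^T-qq^T)\,g(t).
\]
The poles of the tangent cancel here. Indeed, the matrix multiplying $g$ equals $-\pi\ii\sigma e^{-2bt}\{y(p-q)^T+(p-q)y^T\}$ with $p-q=y\cos\pi x-2q$. It is holomorphic and $O(e^{-2b\RE t+2\pi a|t|})$ for $\RE t>0$.

We now apply Cauchy's formula to $g(-t)$ and pass to the dimensionless quantities
\begin{equation}
h(x)=t\,g(t),\qquad \varepsilon=\frac da,\qquad
\kappa=\frac ba+\ln\frac\varepsilon2,\qquad \lambda=\frac ba-\ln\frac\varepsilon2 .\label{param}
\end{equation}
We find that $h$ is a bounded solution of
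\begin{equation}
h(x)=\mathbf e-\int_0^{e^{\ii\theta}\infty}\frac{x}{s+x}\,J(s)h(s)\,ds,\qquad
J(x)=\frac{\tan\pi x}{\pi x}\left(\hat p\hat p^T-\hat q\hat q^T\right),\label{main}
\end{equation}
with $\theta=0$. When $b/a$ is large, the bound just given allows us to rotate the ray to $\theta=-\pi/4$. The vectors $\hat p=e^{-bt}p$ and $\hat q=e^{-bt}q$ are
\begin{equation}
\hat p=\sqrt\pi\,e^{-\kappa x}x^{-x}\begin{pmatrix}\phi_0^-\\-\phi_1^-\end{pmatrix},\qquad
\hat q=\sqrt\pi\,e^{-\lambda x}x^{x}\begin{pmatrix}-\phi_1^+\\ \phi_0^+\end{pmatrix},\qquad
\phi_i^\pm=\sum_{j\ge0}\frac{(\varepsilon x/2)^{2j+i}}{j!\,\Gamma(j+i+\frac12\pm x)}.\label{pq}
\end{equation}
At fixed $\kappa$ and $\lambda$ the kernel is entire in $\varepsilon$. The small distance $B_1-B_2$ no longer appears in a denominator.

\emph{Densities and energy.} These are read off from the expansions of $U$ and $\overline W$ at $t=0^+$. By (\ref{jumps}), $U=X+\sigma V\ln t$, where $X-1/t$ is entire. Since $\sigma V$ is odd, the even powers of $t$ carry no logarithm. Let $X_0,X_2$ be the coefficients of $t^0,t^2$ in $X$. Comparing the constant terms of $U$ and $U''$ with (\ref{uni-n}) and (\ref{uni-E}), we find
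\begin{equation}
X_0=-\pi n_\uparrow,\qquad V(0)=2\pi n_\downarrow,\qquad 2\pi E=V''(0)-\pi^2a^2V(0)-4X_2.\label{mom}
\end{equation}
Let $X_{\rm e},X_{\rm o}$ be the even and odd parts of $X$. The jumps of $W$ on the two half-axes show that
\[
W=Y+\sigma X_{\rm o}\{\ln t-\ln(-t)\}-\sigma X_{\rm e}\{\ln t+\ln(-t)\}+\tfrac12\sigma^2V\{\ln^2t-\ln^2(-t)\},
\]
where $Y-1/t$ is entire. The terms after $Y$ are odd in $t$, so by (\ref{U}) the even part of $Y$ is $-V/2$. On $t>0$ we have $\overline W=Y-2\sigma X_{\rm e}\ln t+\frac12\pi^2\sigma^2V$. The even powers of $t$ in $\overline W$ therefore sum to $-\frac12V\cos^2\pi x$.

Finally, (\ref{conn}) gives
\[
\hat p\cdot h=\tfrac t2\,(U\cos\pi x+\overline W),\qquad \hat q\cdot h=\tfrac t2\,(U\cos\pi x-\overline W).
\]
Write $\langle f\rangle_j$ for the coefficient of $x^j(\ln x)^0$ in the expansion of $f$ at $x=0$, and define
\begin{equation}
\nu=-\langle\hat p\cdot h\rangle_1,\qquad \mu=-\langle\hat q\cdot h\rangle_1,\qquad \Phi=\langle\hat p\cdot h\rangle_3 .\label{coef}
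\end{equation}
Then (\ref{mom}) yields $a\nu=\pi n/2$, $a\mu=\pi m/2$ and $a^3\Phi=-\frac\pi4(E-\pi^2a^2n)$. In other words,
\begin{equation}
\nu=w,\qquad \mu=Pw,\qquad \cE=-\frac{\pi^2\Phi}{2w^3}+\frac{\pi^4}{4w^2}.\label{energy}
\end{equation}
Equations (\ref{main}) and (\ref{energy}) are exact. As a check, two iterations at $\varepsilon=0$ give $\Phi=-\nu^3/6-\nu^2+2\pi^2\nu/3+\cdots$. This is $\cE=\pi^2/12+\gamma/2-\gamma^2/12+\cdots$, the known balanced series \cite{TW,MR}.

\subsection{Complex coupling}

We now regard $\kappa,\lambda,\varepsilon$ in (\ref{main}) and (\ref{pq}) as independent complex parameters. For $-3\pi/4\le\theta\le-\pi/4$ let $\mathcal D_\theta$ be the domain
\begin{equation}
\Lambda:=\min\{\RE(e^{\ii\theta}\kappa),\RE(e^{\ii\theta}\lambda)\}>M_0(1+|\varepsilon|),\label{domain}
\end{equation}
where $M_0$ is a sufficiently large absolute constant. Let $\mathcal D$ be the union of these domains. We take $|\arg\kappa+\theta|<\pi/2$.

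\emph{Convergence of the iteration.} On the ray $\arg x=\theta$ we have $|j+\frac12\pm x|\ge(j+\frac12)/\sqrt2$. Comparison term by term gives
\[
|\Gamma(\tfrac12\pm x)\phi_0^\pm-1|\le\cosh(2|\varepsilon x|)-1,\qquad
|\Gamma(\tfrac12\pm x)\phi_1^\pm|\le\sinh(2|\varepsilon x|).
\]
Moreover $|x^{\pm x}/\Gamma(\frac12\pm x)|\le Ce^{C|x|}$, and $\tan(\pi x)/\pi x$ is bounded. Hence in $\mathcal D_\theta$
\begin{equation}
\begin{gathered}
|J|\le Ce^{-\Lambda|x|},\qquad |J_{12}|=|J_{21}|\le C|\varepsilon x|e^{-\Lambda|x|},\\
|J_{11}-e^{-2\kappa x}|\le C\left\{|x|\,(1+|\ln|x||)+|\varepsilon x|^2\right\}e^{-\Lambda|x|}.
\end{gathered}\label{Jbound}
\end{equation}
The integral operator in (\ref{main}) thus has norm at most $C/\Lambda$ on bounded functions on the ray. The iteration converges to the unique bounded solution, which is holomorphic in the parameters. Inserting it in the right side of (\ref{main}) gives
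\begin{equation}
|h(x)-\mathbf e|\le C|x|\ln\left(1+\frac1{\Lambda|x|}\right).\label{hbound}
\end{equation}
The right side of (\ref{main}) also extends $h$ to a bounded holomorphic function in the sector $|\arg x-\theta|\le\pi/2$.

\emph{The coefficients $\nu,\mu,\Phi$.} Say that a function $f$ has an expansion of order $N$ if $f=\sum_{j=0}^Nx^jf_j(\ln x)+O(|x|^{N+1/2})$ at $0$, with polynomials $f_j$. If $f$ is also integrable on the ray, then $\int f(s)ds/(s+x)$ has an expansion of order $N$ in the above sector. To see this, integrate the explicit terms over $|s|<1$, and apply to the rest the identity
\[
\frac1{s+x}=\sum_{j=0}^N\frac{(-x)^j}{s^{j+1}}+\frac{(-x)^{N+1}}{s^{N+1}(s+x)} .
\]
The functions $\hat p,\hat q,J$ have expansions of every order, and $h$ has one of order $0$ by (\ref{hbound}). Each use of (\ref{main}) raises the order for $h$ by one. Three steps show that the coefficients (\ref{coef}) exist. They are built from locally uniformly convergent integrals and are therefore holomorphic. For $|\varepsilon|\le1$, the coefficients and remainder constants of $\hat p,\hat q,J$ are bounded by polynomials in $|\kappa|+|\lambda|$. The same then holds for $\nu$ and $\Phi$.

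A point of $\mathcal D_\theta\cap\mathcal D_{\theta'}$ lies in the domains of all intermediate angles. Rotation of the ray and uniqueness show that the two solutions agree. So $\nu,\mu,\Phi$ are holomorphic functions on $\mathcal D$.

The change $\varepsilon\to-\varepsilon$ reverses the signs of $\hat p_2$, $\hat q_1$ and $h_2$ and leaves the other components unchanged. Thus $\nu$ and $\Phi$ are even in $\varepsilon$. At $\varepsilon=0$ the matrix $J$ is diagonal and $h_2=0$, so $\nu$ and $\Phi$ are then independent of $\lambda$.

We need $\nu$ and $\mu$ more explicitly. With Euler's constant $\gamma_E$,
\[
\hat p_1=1-x(\kappa+\ln4x+\gamma_E)+o(x),\qquad \hat q_1=-\varepsilon x+o(x),\qquad
\int\frac{e^{-2\kappa s}ds}{s+x}=-\ln2\kappa x-\gamma_E+o(1).
\]
Substitution in (\ref{main}) and (\ref{coef}) gives
\begin{equation}
\nu=\kappa-\ln\frac\kappa2+\delta,\qquad \delta=\int\left\{(Jh)_1-e^{-2\kappa s}\right\}\frac{ds}s,\qquad
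\mu=\varepsilon+\int(Jh)_2\frac{ds}s.\label{numu}
\end{equation}
These integrals converge absolutely by (\ref{Jbound}) and (\ref{hbound}). Put $I=\int|(Jh)_2\,ds/s|$. Then $|h_2(x)|\le I|x|$ on the ray by (\ref{main}), and so $I\le C(|\varepsilon|+I)/\Lambda$ by (\ref{Jbound}). Consequently
\begin{equation}
|\delta|\le C\left(\frac{\ln\Lambda}\Lambda+\frac{|\varepsilon|^2}{\Lambda^2}\right),\qquad
\left|\ln\frac\mu\varepsilon\right|\le\frac C\Lambda.\label{small}
\end{equation}
We fix $M_0$ so that both bounds are less than $1/20$.

\emph{Return to the physical variables.} Here and in the next subsection we use the following consequence of Cauchy's estimates. A holomorphic map of a polydisc into the concentric polydisc of one tenth the size is a contraction on the smaller polydisc. It has exactly one fixed point, which depends holomorphically on any parameters.

Let $w\notin\Pi$ with $\IM w>-1$, and take $-\pi/2<\arg w<3\pi/2$. For $|\alpha|,|\beta|\le1$ put
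\begin{equation}
\kappa=w+\ln\frac w2+\alpha,\qquad \varepsilon=Pw\,e^{\beta},\qquad
\lambda=w+2L-\ln\frac w2+\alpha-2\beta.\label{ansatz}
\end{equation}
This respects the relation $\kappa-\lambda=2\ln(\varepsilon/2)$ in (\ref{param}). We claim that these points lie in $\mathcal D$ if $M$ is large and $P$ is small.

If $|w|>L^2$, then $\kappa/w$ and $\lambda/w$ tend to $1$ uniformly as $P\to0$. A suitable $\theta$ gives $\Lambda\ge|w|/2$, while $|\varepsilon|\le3P|w|$. If $|w|\le L^2$, then $|\varepsilon|\le1$ and there are three cases.
\begin{itemize}
\item For $\IM w>M$, both $\IM\kappa$ and $\IM\lambda$ exceed $M-C$. We take $\theta=-\pi/2$.
\item For $\RE w>M$, both real parts exceed $M-C$ and both imaginary parts exceed $-C$. We take $\theta=-\pi/4$.
\item For $\RE w<-\ell-M$ we have $\ln L\le\ln|w|\le2\ln L$. Thus $\RE\lambda\le\RE w+\ell+C<-M+C$, and also $\RE\kappa<-M+C$. Both imaginary parts exceed $-C$. We take $\theta=-3\pi/4$.
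\end{itemize}
In each case $\Lambda\ge(M-C)/\sqrt2>2M_0$ for large $M$, which proves the claim.

By (\ref{numu}), the conditions $\nu=w$ and $\mu=Pw$ read
\begin{equation}
\alpha=\ln\frac\kappa w-\delta,\qquad \beta=-\ln\frac\mu\varepsilon.\label{fixA}
\end{equation}
Since $|w|>M$, the right sides have modulus less than $1/10$ for large $M$. We now fix $M$. Equations (\ref{fixA}) have a unique solution, holomorphic in $w$, and (\ref{energy}) defines from it a holomorphic function $\cE_A(w,P)$.

To identify $\cE_A$, let $c\to0^+$ at fixed densities. Then $b\to\pi n/2$ and $d\to\pi m/2$. The physical parameters (\ref{param}) therefore satisfy $\kappa/w\to1$, $\lambda/w\to1$ and $\varepsilon/w\to P$, so they lie in $\mathcal D_{-\pi/4}$ for small $P$. By (\ref{energy}), (\ref{numu}) and (\ref{small}), their $\alpha,\beta$ lie in the unit bidisc and solve (\ref{fixA}). Thus $\cE_A=\cE$ for large positive $w$.

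It follows that $\cE_A$ agrees with the Taylor series for all large $|w|$ in its domain. It is then real on both real half-lines outside $\Pi$, and Schwarz reflection extends it to the whole exterior of $\Pi$. This proves (I).

We also record the limit $P\to0$ at fixed $w$ with $\IM w>M$. In this limit $\kappa$ is bounded, $\lambda=O(L)$ and $\varepsilon=O(P)$, while (\ref{domain}) allows all $|\varepsilon|\le1$. We use the evenness in $\varepsilon$, the polynomial bounds and the Schwarz lemma. They show that $\delta$ and $\Phi$ differ by $O(P^2L^C)$ from their values at $\varepsilon=0$, which depend on $\kappa$ alone. At $\varepsilon=0$ the first equation in (\ref{fixA}) is a contraction for $\alpha$ that does not involve $P$. Therefore
\begin{equation}
\cE_A(w,P)=\cE_A^0(w)+O(P^2L^C)\qquad(\IM w>M,\ w\text{ fixed}),\label{limitA}
\end{equation}
with $\cE_A^0$ independent of $P$.

\subsection{Weak attraction}

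Equation (\ref{limitA}) has no term linear in $P$. The attractive energy does have one, because of the pairing gap. We turn this difference into a proof of (II) by continuing the attractive energy across the upper side of $\Pi$.

Set $c=-1$ and $\xi=-w=\pi^2n$. Let $Q=Q_2$ be complex with $|\arg Q|\le\pi/4$, and integrate in (\ref{att}) along straight segments. On the line of direction $\varphi=\arg Q$, the operator $1+A_2$ has the symbol $1+\exp(-e^{-\ii\varphi}|\omega|)$, whose real part is at least $1-e^{-\pi/2}$. Its restriction to $[-Q,Q]$ thus has an inverse $T$ that is uniformly bounded in mean square. After rescaling the segment, $T$ is holomorphic in $Q$, also near $Q=0$.

Eliminating $\rho_2$ from (\ref{att}), we obtain
\begin{equation}
\rho_1(k)=f(k)+\int_{-Q_1}^{Q_1}(A_1TA_1)(k,k')\rho_1(k')dk',\qquad f=\frac1{2\pi}-A_1T\frac1\pi .\label{elim}
\end{equation}
For complex $|k|,|k'|\le1/8$ the poles of $A_1$ stay away from the segment, so the kernel is holomorphic and uniformly bounded. Iteration therefore solves (\ref{elim}) for complex $|Q_1|\le\delta_0$, where $\delta_0\le1/16$ is absolute. Put $\|f\|=\sup_{|k|\le1/8}|f|$, and let $n_0(Q),E_0(Q)$ be the density and energy at $Q_1=0$. By the symmetry of $T$,
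\begin{equation}
\begin{gathered}
m=2Q_1f(0)+O(|Q_1|^2\|f\|),\qquad n=n_0+2\pi\int_{-Q_1}^{Q_1}f\rho_1\,dk=n_0+O(\|f\|^2),\\
E=E_0+\int_{-Q_1}^{Q_1}\left\{k^2-A_1T(2k^2-\tfrac12)\right\}\rho_1\,dk .
\end{gathered}\label{mnE}
\end{equation}

\emph{Estimates for large $Q$.} Let $\Delta(Q)=\pi^2n_0-2\pi Q-\ln Q$. We show that there is an absolute constant $C_0$ such that
\begin{equation}
|\Delta|\le C_0,\qquad C_0^{-1}\le|e^{\pi Q}f(0)|\le|e^{\pi Q}|\,\|f\|\le C_0\label{strip}
\end{equation}
in any given horizontal strip, once $\RE Q$ is large enough.

First let $Q\ge1$ be real, and let $\rho$ be $\rho_2$ at $Q_1=0$. From (\ref{att})--(\ref{att3}),
\[
f=S_0*\rho^{\rm out},\qquad \rho=\frac1{2\pi}+S_1*\rho^{\rm out},\qquad \frac1{2\pi}\le\rho\le\frac1\pi .
\]
This gives the bounds on $f$. Next, (\ref{att}) gives $\rho(Q+u)=1/\pi+O(1/(1+u))$ for $u>0$, and $S_1(k)=1/(4\pi k^2)+O(k^{-4})$ for large $k$. Hence
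\[
n_0=\frac{2Q}\pi+4\int_0^\infty\rho(Q+u)\int_u^{u+2Q}S_1(k)\,dk\,du=\frac{2Q}\pi+\frac{\ln Q}{\pi^2}+O(1),
\]
in agreement with \cite{TW}.

In the sector $|\arg Q|\le\pi/4$, $|Q|\ge1$, the bound on $T$ gives $n_0=O(|Q|)$. It also gives $\rho=O(|Q|^{1/2})$ on the line through $\pm Q$. The identity $f=S_0*\rho^{\rm out}$ persists along that line by analytic continuation. So each of the functions $\chi=\Delta$ and $\chi=e^{\pi Q}f(k)$ is $O(|Q|)$ in the sector and bounded on the real axis, uniformly for $|k|\le1/8$.

The function $\arg Q\,\ln|Q|$ is harmonic. The Phragm\'en--Lindel\"of principle in each half of the sector therefore yields
\[
|\chi(Q)|\le C|Q|^{4|\arg Q|/\pi}.
\]
The right side tends to $C$ along any horizontal strip, which proves the upper bounds in (\ref{strip}). It also shows that the translates of $\chi$ towards $+\infty$ form a normal family whose limits are bounded entire functions. These limits are constant. Hence $\chi(Q)-\chi(\RE Q)\to0$ in the strip, and the lower bound follows from the real case.

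\emph{Return to the physical variables.} Consider the box
\begin{equation}
\mathcal B=\{w=-\xi:\ \xi_0<\RE\xi<\ell-M_1,\ \ |\IM\xi|<M+1\},
\end{equation}
where $\xi_0$ and $M_1$ will be absolute constants. Put $Q=(\xi-\ln\xi)/2\pi+\zeta$, with $|\zeta|\le\zeta_0=10(C_0+3)$ and $|Q_1|\le\delta_0$. For large $\xi_0$ the estimates (\ref{strip}) apply. After decreasing $\delta_0$, we may write $m=2Q_1f(0)(1+\tau)$ with $\tau$ holomorphic and $|\tau|\le1/2$. The conditions $\pi^2n=\xi$ and $\pi^2m=P\xi$ become
\begin{equation}
\zeta=-\frac1{2\pi}\left\{\ln\frac Q\xi+\Delta(Q)+\pi^2(n-n_0)\right\},\qquad
Q_1=\frac{P\xi}{2\pi^2f(0)(1+\tau)}.\label{fixB}
\end{equation}
For large $\xi_0$ the first right side has modulus at most $\zeta_0/10$. The second has modulus at most
\begin{equation}
CP|\xi|^{1/2}e^{\RE\xi/2}\le CPL^{1/2}e^{(\ell-M_1)/2}=Ce^{-M_1/2}.\label{threshold}
\end{equation}
We fix $M_1$ so that this is below $\delta_0/10$. Then (\ref{fixB}) has a unique solution, and $E/n^3$ becomes a holomorphic function $\cE_B(w,P)$ on $\mathcal B$. For real $w$ the solution is real by uniqueness, and $Q_1>0$. By Sec.~\ref{real} it is the physical solution, so $\cE_B=\cE$ on the real axis.

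For fixed $\xi$ the same construction works for complex $P$ near $0$. Expanding (\ref{mnE}) to first order in $m$ at fixed $n$ gives
\begin{equation}
\cE_B(w,P)=\cE_B^0(w)+\frac{\pi^4D(Q)}{w^2}\,P+O(P^2),\qquad
D=-\left\{A_1T(2k^2-\tfrac12)\right\}(0)-2\pi f(0)\frac{E_0'}{n_0'}.\label{limitB}
\end{equation}
Here $Q$ is the solution at $P=0$. It satisfies $\pi^2n_0(Q)=\xi$, so it is a nonconstant function of $\xi$ and $n_0'(Q)\ne0$. The function $D$ is meromorphic in the sector $|\arg Q|<\pi/4$. As $Q\to0$ we have $n_0\sim4Q/\pi$, $E_0\sim-Q/\pi$ and $2\pi f(0)\to1$, while the first term of $D$ vanishes. Thus $D\to1/4$, which is half the binding energy of a pair, and the zeros of $D$ are isolated. We can therefore fix a point $w_0$, independent of $P$, with
\[
\RE w_0<-\xi_0,\qquad M<\IM w_0<M+1,\qquad D\ne0 .
\]
It lies in $\mathcal B$ for all small $P$.

\emph{Comparison of the two continuations.} Let $M'=M_1+1$. Suppose that, for some small $P$, the series continues holomorphically to the half-plane $\RE w<-\ell+M'$. The part of this half-plane outside $\Pi$ is connected, so the continuation equals $\cE_A$ there. On the real axis it equals $\cE$, by Sec.~\ref{real}. It therefore equals $\cE_B$ where the half-plane overlaps $\mathcal B$.

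Hence $\cE_A=\cE_B$ on an open subset of the rectangle $\mathcal B\cap\{\IM w>M\}$, and so on all of it. Evaluating (\ref{limitA}) and (\ref{limitB}) at $w_0$, we get
\[
\cE_A^0(w_0)-\cE_B^0(w_0)=\frac{\pi^4D}{w_0^2}\,P+O(P^2L^C).
\]
The left side is independent of $P$. The right side tends to zero, but is nonzero for all small $P$. The equation is therefore false for all sufficiently small $P$. This proves (II).

The Taylor series converges for $|w|>\pi^2/R(P)$. By (I) we have $\pi^2/R\le\ell+2M$, and by (II) we have $\pi^2/R\ge\ell-M'$. We conclude that
\begin{equation}
\frac{\pi^2}{R(P)}=2\ln\frac1P-\ln\ln\frac1P+O(1)\qquad(P\to0).\label{radius}
\end{equation}
With the last remark of Sec.~\ref{real}, this also gives $R(P)\ge1/\{C\ln(2/P)\}$ for all $0<P<1$.

\section{Conclusion}

We have reduced the Fredholm equations of the polarized gas to equation (\ref{main}), whose iteration converges uniformly at small polarization. The key results are the exact formula (\ref{energy}), the continuation of the energy to the exterior of the rectangle (\ref{Pi}), and the radius of convergence (\ref{radius}).

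The solution also explains the mismatch of boundaries found in \cite{GM}. By (\ref{eta}),
\[
B_1-B_2=\frac c\pi\left\{\sqrt{1+\varepsilon^2}-{\rm arsinh}\frac1\varepsilon\right\},
\]
and (\ref{small}) gives $\varepsilon=(\pi^2P/\gamma)\{1+O(P)\}$ when $|\gamma|$ is of order $P$. So $B_1-B_2$ changes sign at a repulsive coupling of order $P$, and it has branch points at $\gamma\simeq\pm\ii\pi^2P$. The energy is holomorphic at all these points. Its series converges to the repulsive and attractive energies on an interval that is longer by a factor of order $1/\{P\ln(1/P)\}$.

The actual limit of convergence is set by pairing. The spin gap of the balanced attractive gas, in units of the Fermi energy, is proportional to $|\gamma|^{1/2}e^{-\pi^2/(2|\gamma|)}$ at weak coupling \cite{KO,FRZ}. Equation (\ref{radius}) says that at $|\gamma|=R(P)$ this quantity lies between two constant multiples of $P$. The obstruction lies near the attractive axis, while the repulsive energy is given by (\ref{main}), (\ref{energy}) and (\ref{fixA}) on the fixed interval $0<\gamma<\pi^2/M$. We have not determined the bounded term in (\ref{radius}) or the type of the nearest singularities.

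\begin{thebibliography}{99}
\bibitem{Yang} C. N. Yang, Phys. Rev. Lett. {\bf 19}, 1312 (1967).
\bibitem{Gaudin} M. Gaudin, Phys. Lett. A {\bf 24}, 55 (1967).
\bibitem{Liao} Y. Liao {\it et al.}, Nature {\bf 467}, 567 (2010).
\bibitem{review} X.-W. Guan, M. T. Batchelor and C. Lee, Rev. Mod. Phys. {\bf 85}, 1633 (2013).
\bibitem{TW} C. A. Tracy and H. Widom, {\it On the ground state energy of the delta-function Fermi gas II: Further asymptotics}, arXiv:1609.07793.
\bibitem{MR} M. Mari\~no and T. Reis, {\it Resurgence for superconductors}, arXiv:1905.09569.
\bibitem{MMR} M. Mari\~no, R. Miravitllas and T. Reis, {\it New renormalons from analytic trans-series}, arXiv:2111.11951.
\bibitem{Takahashi} M. Takahashi, Prog. Theor. Phys. {\bf 44}, 348 (1970). We use the statement as quoted in \cite{GM}.
\bibitem{GM} X.-W. Guan and Z.-Q. Ma, Phys. Rev. A {\bf 85}, 033632 (2012), arXiv:1110.2821.
\bibitem{Cui} H.-Y. Cui, Y.-H. Yeh, R. G. Hulet, H. Pu, T. Giamarchi and X.-W. Guan, {\it Tomonaga-Luttinger liquid theory for one-dimensional attractive Fermi gases}, arXiv:2603.13958.
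\bibitem{LW} E. H. Lieb and F. Y. Wu, Physica A {\bf 321}, 1 (2003).
\bibitem{DLMF} F. W. J. Olver {\it et al.} (eds.), {\it NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010).
\bibitem{KO} V. Ya. Krivnov and A. A. Ovchinnikov, Sov. Phys. JETP {\bf 40}, 781 (1975).
\bibitem{FRZ} J. N. Fuchs, A. Recati and W. Zwerger, Phys. Rev. Lett. {\bf 93}, 090408 (2004).
\end{thebibliography}

\end{document}
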